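\documentclass{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{enumerate}
\newcounter{intro}
\newtheorem{theo}[intro]{Theorem}
\newtheorem{propo}[intro]{Proposition}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cour}{\mathcal{R}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Rigidity of critical metrics by the maximum principle]
{Rigidity of critical metrics by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove G.~Carron's $\epsilon$-rigidity theorem for critical metrics with quadratic curvature decay by applying the maximum principle once, to an explicit function. No regularity theory is needed. We also show that the theorem requires the manifold to be non compact, and we give the sharp substitute in the compact case.
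\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give a short and elementary proof of an $\epsilon$-rigidity result of G.~Carron for critical metrics.

Following G.~Tian and J.~Viaclovsky (\cite{TV}), we call a Riemannian metric \textit{critical} when
\begin{equation}\label{critical}
\nabla^*\nabla\ricci+\cour(\ricci)=0,
\end{equation}
where $\cour$ is a linear action of the curvature tensor on symmetric $2$-tensors. As usual, this means that $\cour(h)=\Rm\cdot\, h$ for a fixed bilinear map $(W,h)\mapsto W\cdot h$ built from metric contractions. We denote by $\Upsilon$ a bound for this action: for every algebraic curvature tensor $W$ and every symmetric $2$-tensor $h$,
\begin{equation}\label{constant}
|W\cdot h|\le \Upsilon\,|W|\,|h|.
\end{equation}
Einstein metrics are critical. So are the metrics of constant scalar curvature that are K\"ahler, or locally conformally flat, or Bach flat in dimension $4$. We are going to prove the following:

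\begin{theo}\label{main}
There is a constant $\epsilon_0>0$, depending only on $n$ and $\Upsilon$, with the following property. Let $(M^n,g)$ be a complete connected manifold with a critical metric, and assume that for some $o\in M$ and some $\epsilon\in(0,\epsilon_0)$,
\begin{equation}\label{decay}
\forall y\in M\setminus\{o\},\qquad |\Rm(y)|\le\frac{\epsilon^2}{d(o,y)^2}.
\end{equation}
\begin{enumerate}[i)]
\item If $M$ is non compact, then $g$ is flat.
\item If $M$ is compact, then $(\diam M)^2\max_M|\Rm|\le 4\epsilon^2/\epsilon_0^2$.
\end{enumerate}
\end{theo}

Assertion i) is the main theorem of \cite{Carron}. It extends a result of V.~Minerbe (\cite{Minerbe}), which concerns Ricci flat metrics with a condition on the volume growth and rests on a Hardy inequality.

In the arXiv version of \cite{Carron}, to which we always refer, flatness is asserted for all complete manifolds. However, the proof picks a point on a geodesic sphere, and this sphere can be empty when $M$ is compact. The statement is in fact false in that case, and ii) is what remains of it:

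\begin{propo}\label{example}
In each dimension $n\ge3$ there is an action $\cour$ such that, for every $\epsilon>0$, some compact non flat $n$-manifold satisfies \eqref{critical} and \eqref{decay}.
\end{propo}

Carron deduces his theorem from a local estimate of $|\nabla\Rm|$, and most of the work lies in this estimate. One lifts the metric to a ball in a tangent space, takes harmonic charts of uniform size (\cite{JK}, \cite{Anderson}), applies $L^p$ elliptic estimates first to $\ricci$ and then to $\Rm$, and concludes with a Sobolev embedding. For metrics with harmonic curvature, he also derives the estimate from the maximum principle, following W.~Shi (\cite[section 7]{Shi}). That argument does not cover critical metrics, for which the Laplacian of $\Rm$ involves $\nabla^2\ricci$.

Our proof does not estimate $|\nabla\Rm|$, and it uses only the Bianchi identities, the commutation of covariant derivatives and the Laplacian comparison theorem. There are two ideas. The first is to work with the pair
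$$T=(\Rm,\nabla\ricci),$$
for which $\nabla^2\ricci$ is merely a first order term. The second is to look at a maximum point of
$$\varphi^2|T|^2+A|\ricci|^2,$$
where the cut-off function $\varphi$ is centered \emph{away} from $o$ and has a sharp convex bend along a sphere through $o$. The decay of the curvature forces the maximum to be near $o$, and the bend forbids it.

Test functions of this kind go back to S.~Bernstein, and were used for the curvature tensor by Shi. The coupled system for $\Rm$ and $\ricci$ comes from \cite{TV}. The use of $|\ricci|^2$ to absorb $|\nabla\ricci|^2$ is familiar in Ricci flow, see for instance B.~Kotschwar, O.~Munteanu and J.~Wang (\cite{KMW}). As in \cite{Carron}, we work at the scale given by the maximum of the curvature.

\section{Some formulas and useful tools}
We write $\Delta=-\nabla^*\nabla$, so that $\Delta F\le0$ at a local maximum of a smooth function $F$. The norm of a tensor is the Euclidean norm of its components in an orthonormal frame. In particular $|\ricci|^2\le n|\Rm|^2$, and the sectional curvatures are bounded in absolute value by $|\Rm|$. The symbol $*$ stands for a linear combination of contractions with coefficients depending only on $n$.

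\subsection{Two Bochner inequalities}
We view $T=(\Rm,\nabla\ricci)$ as a section of a direct sum of tensor bundles:
$$|T|^2=|\Rm|^2+|\nabla\ricci|^2,\qquad |\nabla T|^2=|\nabla\Rm|^2+|\nabla^2\ricci|^2.$$

\begin{lem}\label{bochner}
There is a constant $c=c(n,\Upsilon)\ge1$ such that any critical metric with $|\Rm|\le1$ satisfies
\begin{align}
|\Delta T|&\le c\,(|T|+|\nabla T|),\label{B1}\\
\Delta|\ricci|^2&\ge 2|T|^2-c\,|\Rm|^2.\label{B2}
\end{align}
\end{lem}

\begin{proof}
Every Riemannian metric satisfies
\begin{align*}
\Delta\Rm&=L(\nabla^2\ricci)+\Rm*\Rm,\\
\Delta\nabla\ricci&=\nabla\Delta\ricci+\Rm*\nabla\ricci+\nabla\Rm*\ricci,
\end{align*}
where $L$ is a signed sum of four permutations of the indices. The first formula is obtained by taking the divergence of the second Bianchi identity, commuting derivatives and using the contracted Bianchi identity (\cite[Lemma 7.2]{Hamilton}). The second is the commutation rule for $\nabla$ and $\Delta$.

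By \eqref{critical} we have $\Delta\ricci=\Rm\cdot\ricci$, hence for any vector $X$,
$$\nabla_X\Delta\ricci=(\nabla_X\Rm)\cdot\ricci+\Rm\cdot\,\nabla_X\ricci.$$
Now $\nabla_X\Rm$ is an algebraic curvature tensor, $|\Rm|\le1$ and $|\ricci|\le\sqrt n$. So these formulas and \eqref{constant} bound $|\Delta\Rm|$ and $|\Delta\nabla\ricci|$ by a constant times
$$|\Rm|+|\nabla\ricci|+|\nabla\Rm|+|\nabla^2\ricci|.$$
This proves \eqref{B1}. For \eqref{B2}, we write
\begin{equation*}
\Delta|\ricci|^2\ge2|\nabla\ricci|^2-2\Upsilon|\Rm|\,|\ricci|^2\ge 2|T|^2-(2+2n\Upsilon)|\Rm|^2.\qedhere
\end{equation*}
\end{proof}

\subsection{Calabi's trick}
The cut locus is handled by the classical device of E.~Calabi (\cite{Calabi}).

\begin{lem}\label{calabi}
Let $(M^n,g)$ be complete with $\ricci\ge-(n-1)g$, let $p\in M$ and $u=d(p,\cdot)^2$. If $d(p,z)\le2$, there is a smooth function $v\ge u$, defined near $z$, such that at the point $z$:
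$$v=u,\qquad |dv|^2=4u,\qquad \Delta v\le 8n.$$
\end{lem}

\begin{proof}
If $z=p$, take $v=u$. Otherwise let $m$ be the midpoint of a minimizing geodesic from $p$ to $z$, let $s=d(p,m)\in(0,1]$ and $r=d(m,\cdot)$. The point $z$ is not in the cut locus of $m$, so $v=(s+r)^2$ is smooth near $z$, and $v\ge u$ by the triangle inequality. At $z$ we have $v=u=4s^2$ and $|dv|^2=4u$. The Laplacian comparison theorem $\Delta r\le(n-1)\coth r$ gives there
\begin{equation*}
\Delta v=2+4s\,\Delta r\le 2+4(n-1)\,s\coth s\le 2+4(n-1)(1+s)\le8n.\qedhere
\end{equation*}
\end{proof}

\section{The $\epsilon$-rigidity result}
\subsection{The curvature does not concentrate}
With the constant $c$ of Lemma \ref{bochner}, we set
$$A=\tfrac18(10c+96)^2+50c+240n,\qquad B=(100c+4nA)^{\frac14},\qquad \epsilon_0=\frac1{32\,cAB^3}.$$

\begin{prop}\label{key}
Let $(M^n,g)$ be a complete connected manifold with a critical metric, and let $o,p\in M$ with $d(o,p)=1$. Assume that $K=\sup_M|\Rm|$ lies in $(0,1]$ and that, for some $\eta>0$,
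\begin{equation}\label{hyp}
\forall y\in M,\qquad d(o,y)^2\,|\Rm(y)|\le K\eta^2.
\end{equation}
Then $\eta\ge\epsilon_0$.
\end{prop}

\begin{proof}
Assume that $\eta<\epsilon_0$, so that $\eta\le B\eta<1/32$. The function
$$f(t)=\sqrt{(t-1)^2+\eta^2}+3-2t$$
satisfies
$$f(0)\le5,\quad f(4)<0,\quad f(t)\ge2-t,\quad -3\le f'\le-1,\quad f''(t)=\frac{\eta^2}{\big((t-1)^2+\eta^2\big)^{3/2}}.$$
Let $u=d(p,\cdot)^2$ and $\varphi=\max(f(u),0)$. Then $2-u\le\varphi\le5$, and $\varphi$ vanishes outside $B(p,2)$. We consider
$$F=\varphi^2|T|^2+A|\ricci|^2.$$
By \eqref{hyp}, the continuous functions $|\Rm|$ and $F$ tend to zero at infinity. Hence they reach their maxima, at points $x$ and $z$ respectively. Again by \eqref{hyp} we have $d(o,x)\le\eta$, so $u(x)\le3/2$ and $\varphi(x)\ge1/2$. Therefore
\begin{equation}\label{lower}
F(z)\ge F(x)\ge K^2/4.
\end{equation}

\emph{Step 1: the maximum principle.} We claim that if $\varphi(z)>0$, then at $z$:
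\begin{equation}\label{max}
\big(A+8u\varphi f''(u)\big)\,|T|^2\le cA\,|\Rm|^2.
\end{equation}
Let $v$ be given by Lemma \ref{calabi} and let $\psi=f(v)$. As $f$ is decreasing, we have $0<\psi\le\varphi$ near $z$, with equality $\psi=\varphi$ at $z$. So the smooth function $\psi^2|T|^2+A|\ricci|^2$ has a local maximum at $z$. At this point,
$$\psi\le5,\qquad |d\psi|\le12,\qquad \Delta\psi=f''(u)|dv|^2+f'(u)\Delta v\ge4uf''(u)-24n.$$
Together with \eqref{B1}, these bounds give at $z$:
\begin{equation*}\begin{split}
\Delta(\psi^2|T|^2)&\ge2\psi^2|\nabla T|^2-2\psi^2|T|\,|\Delta T|-8\psi\,|d\psi|\,|T|\,|\nabla T|+2\psi\,\Delta\psi\,|T|^2\\
&\ge2\psi^2|\nabla T|^2-(10c+96)\,\psi|\nabla T|\,|T|+\big(8u\varphi f''(u)-50c-240n\big)|T|^2\\
&\ge\big(8u\varphi f''(u)-A\big)|T|^2,
\end{split}\end{equation*}
where the last line uses $2a^2-ab\ge-b^2/8$. We add $A$ times \eqref{B2}. The left hand side of the sum is nonpositive at $z$, and \eqref{max} follows.

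\emph{Step 2: the point $z$ is close to $o$.} Either $\varphi(z)=0$, or $|T|^2\le c|\Rm|^2$ at $z$ by \eqref{max}. In both cases \eqref{lower} gives
$$K^2/4\le F(z)\le(25c+nA)\,|\Rm(z)|^2,$$
that is $|\Rm(z)|\ge K/B^2$. By \eqref{hyp}, we get $d(o,z)\le B\eta$.

\emph{Step 3: the bend.} Since $|d(p,z)-1|\le B\eta$, we have $|u(z)-1|\le3B\eta<1/2$. Hence at $z$:
$$u\ge\frac12,\qquad\varphi\ge\frac12,\qquad f''(u)\ge\frac{\eta^2}{(4B\eta)^3}.$$
In particular \eqref{max} holds. As $0<|\Rm(z)|\le|T(z)|$, it yields
$$cA\ge8u\varphi f''(u)\ge\frac1{32B^3\eta}.$$
This says that $\eta\ge\epsilon_0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Assume that $g$ is not flat. By \eqref{decay}, $K=\sup_M|\Rm|$ is positive and finite. Let $D=\sup_M d(o,\cdot)\in(0,\infty]$. The hypotheses and the conclusions of the theorem are invariant by scaling, so we may assume that
$$\min\big(D,K^{-1/2}\big)=1.$$
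Then $K\le1$, and since $M$ is complete and connected, there is a point $p$ with $d(o,p)=1$. Proposition \ref{key} applies with $\eta=\epsilon/\sqrt K$ and gives
$$K\le\epsilon^2/\epsilon_0^2<1.$$
Our normalization now forces $D=1$. So $M$ is compact, which proves i), and $\diam M\le2$, which proves ii).\qed

\begin{rems}
\begin{enumerate}[a)]
\item The point of the choice of $f$ is that $f'$ is bounded and $f''\ge0$ for every $\eta$. This is why $A$ does not depend on $\eta$, although $f''(1)=1/\eta$.
\item Assertion ii) has a converse: if $M$ is compact and $(\diam M)^2\max_M|\Rm|\le\epsilon^2$, then \eqref{decay} holds for every $o$. So for compact critical metrics and small $\epsilon$, condition \eqref{decay} is equivalent, up to a constant factor in $\epsilon$, to almost flatness in the sense of M.~Gromov (\cite{Gromov}).
\end{enumerate}
\end{rems}

\section{A compact example}
This section is not needed for Theorem \ref{main}. We check that the standard example of an almost flat manifold (\cite{Gromov}) is critical. Homogeneous solutions of equations of this type have been much studied, see for instance \cite{BCGV}.

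\begin{proof}[Proof of Proposition \ref{example}]
Let $H$ be the Heisenberg group, that is $\R^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',y+y',z+z'+2xy').$$
Let $g$ be the left invariant metric for which $e_1=\partial_x$, $e_2=\partial_y+2x\partial_z$, $e_3=\partial_z$ are orthonormal. We have $[e_1,e_2]=2e_3$ and $e_3$ is central, so
$$\nabla_{e_i}e_i=0,\qquad\nabla_{e_1}e_2=-\nabla_{e_2}e_1=e_3,\qquad\nabla_{e_1}e_3=-e_2,\qquad\nabla_{e_2}e_3=e_1.$$
Identifying vectors and $1$-forms, we have (\cite[section 4]{Milnor})
$$\ricci=-2g+4\,e_3\otimes e_3=\diag(-2,-2,2),\qquad\scal=-2.$$
The formulas for the connection give $\Delta e_3=-2e_3$, and then $\Delta(e_3\otimes e_3)=\diag(2,2,-4)$. Hence
$$\Delta\ricci=\diag(8,8,-16)=3\scal\,\ricci-\ricci\circ\ricci.$$
So $g$ is critical for the action
$$\cour(h)=3\scal\,h-\tfrac12(\ricci\circ\,h+h\circ\ricci),$$
and so is the product of $g$ with any flat metric.

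For $t\in(0,1]$, the map $\delta_t(x,y,z)=(tx,ty,t^2z)$ is an automorphism of $H$. It is $t$-Lipschitz, as it sends $e_1,e_2,e_3$ to $te_1,te_2,t^2e_3$. Therefore the compact quotients $N_t=\delta_t(\Z^3)\backslash H$ satisfy $\diam N_t\le t\diam N_1$. The manifolds
$$M_t=N_t\times(\R/t\Z)^{n-3}$$
are critical for the action above, $|\Rm|$ is a positive constant independent of $t$, and $\diam M_t\to0$ as $t\to0$. Given $\epsilon>0$, they satisfy \eqref{decay} when $t$ is small enough.
\end{proof}

\end{document}
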